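\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dmax}{d_{max}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}

\title{A Birthday Repetition Theorem \\ without Parallel Repetition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the \emph{$(k \times l)$-birthday repetition} $\cG^{k \times l}$ of a two-prover game $\cG$, the provers receive independent random sets of $k$ and $l$ questions, and must satisfy every constraint of $\cG$ between the two sets. Manurangsi and Raghavendra proved that the value of this game is exponentially small, by a chain of reductions to the parallel repetition theorem.

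We give a direct proof of about one page, which uses only Jensen's inequality and the probability that a random set misses a fixed set. The proof also gives a stronger bound. If $\cG$ has value $1 - \eps$ and its constraint graph $(X, Y, E)$ has maximum degree $\dmax$, then
\[
  \val(\cG^{k \times l}) \leq \exp\left(-\frac{\eps}{4\log(4/\eps)} \cdot \frac{kl|E|}{\dmax|X||Y|}\right).
\]
In particular:
\begin{itemize}
\item The bound implies both theorems of Manurangsi and Raghavendra, for general games and for projection games, over their whole range of parameters.
\item It does not depend on the alphabet size, and its dependence on $\eps$ is optimal up to the factor $\log(4/\eps)$.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

Many reductions in hardness of approximation begin by transforming a two-prover game so that its value drops, or so that its questions acquire some useful structure. Parallel repetition~\cite{Raz98} is the standard way to lower the value. Birthday repetition, defined by Aaronson, Impagliazzo and Moshkovitz~\cite{AIM14}, was designed to make the two questions independent, at the price of a subexponential increase in size. It underlies conditional lower bounds for free games, Nash equilibria and {\sc Densest $k$-Subgraph}~\cite{AIM14,BKW15,BKRW17}. This paper is about why it lowers the value as well. We first recall the two notions involved.

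\begin{definition}[Two-prover game]
A two-prover game $\cG$ is specified by
\begin{itemize}
\item finite question sets $X, Y$ and finite nonempty alphabets $\Sigma_X, \Sigma_Y$,
\item a distribution $\cQ$ on $X \times Y$, and
\item a predicate $P_{(x,y)} : \Sigma_X \times \Sigma_Y \to \{0,1\}$ for each $(x,y) \in \supp(\cQ)$.
\end{itemize}
Its value $\val(\cG)$ is the maximum of $\E_{(x,y) \sim \cQ}[P_{(x,y)}(\phi(x), \psi(y))]$ over all assignments $\phi : X \to \Sigma_X$ and $\psi : Y \to \Sigma_Y$.
\end{definition}

\begin{definition}[Birthday repetition]
The game $\cG^{k \times l}$ is played by two provers, Alice and Bob, as follows.
\begin{itemize}
\item Alice gets a uniformly random $k$-subset $S$ of $X$. Independently, Bob gets a uniformly random $l$-subset $T$ of $Y$.
\item Each prover returns a label for every question in his or her set.
\item They win if these labels satisfy $P_{(x,y)}$ for all $(x,y) \in (S \times T) \cap \supp(\cQ)$.
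\end{itemize}
\end{definition}

Suppose for now that $\cQ$ is uniform on the edges of a biregular graph with $n = |X| + |Y|$ vertices. Aaronson et al.\ showed that $\val(\cG^{k \times l}) \leq \val(\cG) + O(\sqrt{n/(kl)})$, and asked whether the value in fact decays exponentially in $kl/n$. Manurangsi and Raghavendra answered this question.

\begin{theorem}[\cite{MR17}; informal] \label{thm:mr}
If $\val(\cG) = 1 - \eps$ and $c = \log(|\Sigma_X||\Sigma_Y|)$, then
\[
  \val(\cG^{k \times l}) \leq 2(1 - \eps/2)^{\Omega(\eps^5 kl/(c^2 n))}.
\]
For projection games, $\eps^5/c^2$ can be replaced by $\eps^3$.
\end{theorem}

Their theorem also covers irregular graphs. They used it to obtain Lasserre integrality gaps and conditional lower bounds for dense CSPs, and a short $\mathbf{AM}(2)$ protocol for {\sc 3SAT}.

The proof in~\cite{MR17}, which is the only one we know of, embeds a parallel repetition of $\cG$ into $\cG^{k \times l}$. It passes through four intermediate games, compares their question distributions by counting matchings and by concentration bounds, and ends by invoking the parallel repetition theorems of Holenstein~\cite{Hol09} and Rao~\cite{Rao11}. Our contribution is a short proof that needs neither the embedding nor these theorems, and that gives a better bound.

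\begin{theorem}[Birthday Repetition Theorem (informal); see Theorem~\ref{thm:main}] \label{thm:informal}
If $\val(\cG) = 1 - \eps$, then, for arbitrary alphabets and predicates,
\[
  \val(\cG^{k \times l}) \leq \exp\left(-\frac{\eps}{4\log(4/\eps)} \cdot \frac{kl}{n}\right).
\]
\end{theorem}

The formal version allows any constraint graph. It implies both formal statements of~\cite{MR17} (Corollary~\ref{cor:mr}), so it can be substituted for them in all of their applications.

\subsection*{Cloning a Prover}

Here is the argument for constant $\eps$ and a regular graph with $|X| = |Y|$. Let the provers win with probability $v$, and let Alice play against $t = O(n/l)$ copies of Bob who receive independent questions. By convexity, she wins with all of them at once with probability at least $v^t$.

Between them, the copies label almost all of $Y$. Choose one of the offered labels for each $y$. Now Bob has been replaced by a single assignment, which does not depend on Alice's question. Since $\cG$ has value $1 - \eps$, a constant fraction of the questions in $X$ have no label that is compatible with this assignment. Alice can win only if her set misses all of them, which has probability $e^{-\Omega(k)}$. Hence $v \leq e^{-\Omega(k/t)} = e^{-\Omega(kl/n)}$.

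The copies of Bob may disagree with each other, and this does no harm. Alice's answer must be compatible with every copy, so it is compatible with whichever labels we choose. We never have to guess or count answers, and so the alphabet size plays no role.

The ingredients have well-known precedents. The convexity step is the counting of stars in the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST54} and in dependent random choice~\cite{FS11}. The closest earlier argument we know is Manurangsi's soundness analysis for {\sc Densest $k$-Subgraph}~\cite{Man17}, recently sharpened by Popa~\cite{Pop26}. It counts bicliques in a graph of partial Boolean assignments and merges the assignments on each side of a biclique. Those works bound the density of subgraphs rather than the value of $\cG^{k \times l}$, and they rely on the alphabet being Boolean. Cloning of players is also central to recent proofs of multiplayer parallel repetition by Braverman and Minzer~\cite{BM26} and by Gemini~\cite{Gem26}. In Mittal's exposition~\cite{Mit26} of the latter, the goal is likewise to reach a question with no winning answer, and our Lemma~\ref{lem:clone} is an instance of his Lemma~3.2(i). Most of the work there goes into forcing the clones to agree. What we add is the observation that, for birthday repetition, a single cloning step with no agreement already gives the full theorem.

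\subsection*{The Dependence on $\eps$ and the Alphabet}

Manurangsi and Raghavendra asked for the correct dependence of the exponent on $\eps$ and $c$. Theorem~\ref{thm:informal} shows that no dependence on $c$ is needed. For games of bounded degree, with $k$ and $l$ at most a small constant times $|Y|$, playing an optimal assignment of $\cG$ nearly matches our bound (Proposition~\ref{prop:lower}). This settles the dependence on $\eps$ up to a logarithmic factor. Parallel repetition behaves differently in both respects: some dependence on the alphabet is necessary~\cite{FV02}, and the rate of decay can be as small as $O(\eps^2)$~\cite{Raz11}.

\subsection*{Organization of the Paper}

Section~\ref{sec:prelim} fixes notation and records two elementary facts. Section~\ref{sec:birthday} proves the birthday repetition theorem. Section~\ref{sec:lower}, which is not needed for that proof, gives the lower bound. Section~\ref{sec:open} lists some open questions.

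\section{Preliminaries and Notations} \label{sec:prelim}

\subsection{Miscellaneous}

All logarithms are natural. We write $\binom{V}{m}$ for the family of $m$-subsets of a finite set $V$, and $R \sim \binom{V}{m}$ for a uniformly random member of it.

\subsection{Two-Prover Games and Birthday Repetition}

As in~\cite{MR17}, the notation $\cG = (X, Y, E, \Sigma_X, \Sigma_Y, \{P_{(x,y)}\})$ means that $\cQ$ is uniform on a nonempty set of edges $E \subseteq X \times Y$. The maximum degree of the graph $(X, Y, E)$ is $\dmax$. For $U \subseteq Y$ we write $\deg(U) = \sum_{y \in U} \deg(y)$ for the number of edges touching $U$. If $\val(\cG) = 1 - \eps$, then every pair of assignments violates at least $\eps|E|$ edges. A \emph{projection game} is one in which, on each edge, every label of $x$ is compatible with exactly one label of $y$.

A strategy for $\cG^{k \times l}$ consists of an answer $\phi_S : S \to \Sigma_X$ for each $S \in \binom{X}{k}$ and an answer $\psi_T : T \to \Sigma_Y$ for each $T \in \binom{Y}{l}$. We say that $S$ \emph{wins with} $T$ if $P_{(x,y)}(\phi_S(x), \psi_T(y)) = 1$ for every $(x,y) \in E \cap (S \times T)$. Throughout, we put
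\[
  p = \frac{k}{|X|}, \qquad q = \frac{l}{|Y|}, \qquad s = pq|E| = \frac{kl|E|}{|X||Y|}.
\]
Thus $s$ is the expected number of edges between the two provers' sets.

\subsection{Some Useful Bounds}

\begin{fact} \label{fact:miss}
For every $Z \subseteq V$, we have $\Pr_{R \sim \binom{V}{m}}[R \cap Z = \emptyset] \leq \exp(-m|Z|/|V|)$.
\end{fact}

\begin{proof}
Draw the elements of $R$ one at a time. If the earlier draws missed $Z$, the next one lands in $Z$ with probability at least $|Z|/|V|$. So all of them miss $Z$ with probability at most $(1 - |Z|/|V|)^m$.
\end{proof}

\begin{fact} \label{fact:exp}
For $0 \leq z \leq 1$, we have $e^z \leq 1 + 2z$ and $e^{-z} \leq 1 - z/2$.
\end{fact}

\begin{proof}
Both inequalities hold at $z = 0$ and at $z = 1$, and their left-hand sides are convex.
\end{proof}

\section{Birthday Repetition Theorem} \label{sec:birthday}

The formal statement of our result is as follows.

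\begin{theorem} \label{thm:main}
Let $\cG = (X, Y, E, \Sigma_X, \Sigma_Y, \{P_{(x,y)}\})$ be a two-prover game of value $1 - \eps < 1$ and maximum degree $\dmax$. For all integers $0 \leq k \leq |X|$ and $0 \leq l \leq |Y|$,
\[
  \val(\cG^{k \times l}) \leq \exp\left(-\frac{\eps}{4\log(4/\eps)} \cdot \frac{kl|E|}{\dmax|X||Y|}\right).
\]
\end{theorem}

For a biregular graph, $|E|/(\dmax|X||Y|) = 1/\max(|X|,|Y|) \geq 1/n$, which gives Theorem~\ref{thm:informal}. The two theorems of~\cite[Section 3]{MR17} also follow, with an explicit constant; we check this in Subsection~\ref{subsec:mr}.

\begin{corollary} \label{cor:mr}
Let $\alpha = 1/20$, let $\cG$ have value $1 - \eps$, and let $k, l$ be as above. If $c = \log(|\Sigma_X||\Sigma_Y|)$ is nonzero, then
\[
  \val(\cG^{k \times l}) \leq 2(1 - \eps/2)^{\frac{\alpha\eps^5 kl|E|}{\dmax|X||Y|c^2}}.
\]
If $\cG$ is a projection game, then
\[
  \val(\cG^{k \times l}) \leq 2(1 - \eps/2)^{\frac{\alpha\eps^3 kl|E|}{\dmax|X||Y|}}.
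\]
\end{corollary}

We turn to the proof of Theorem~\ref{thm:main}. The claim is trivial if $kl = 0$, so assume $k, l \geq 1$. Fix an optimal strategy $\{\phi_S\}, \{\psi_T\}$ for $\cG^{k \times l}$, and let $t$ be a positive integer to be chosen below. Draw $S \sim \binom{X}{k}$ and $T_1, \dots, T_t \sim \binom{Y}{l}$, all independently. We use two pieces of terminology.
\begin{itemize}
\item A set in $\binom{X}{k}$ \emph{survives} if it wins with each of $T_1, \dots, T_t$.
\item The \emph{uncovered} set is $U = Y \setminus (T_1 \cup \dots \cup T_t)$.
\end{itemize}
The proof compares a lower bound and an upper bound on the probability that $S$ survives.

\begin{lemma} \label{lem:clone}
$\val(\cG^{k \times l})^t \leq \Pr[S \text{ survives}]$.
\end{lemma}

{\bf Proof Idea.} Once $S$ is fixed, the $t$ games are independent, so Jensen's inequality applies.

\begin{lemma} \label{lem:decode}
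For every fixed $T_1, \dots, T_t$, we have
$\displaystyle \Pr_S[S \text{ survives}] \leq \exp\left(-\frac{p\,(\eps|E| - \deg(U))}{\dmax}\right)$.
\end{lemma}

{\bf Proof Idea.} All edges between the surviving sets and the $T_j$'s can be satisfied simultaneously. Unless $U$ is large, many questions in $X$ must therefore lie in no surviving set.

\begin{lemma} \label{lem:cover}
$\displaystyle \E_{T_1, \dots, T_t}\left[\exp\left(\frac{p \deg(U)}{\dmax}\right)\right] \leq \exp\left(\frac{2e^{-qt}\, p|E|}{\dmax}\right)$.
\end{lemma}

{\bf Proof Idea.} Any $m$ given questions are all uncovered with probability at most $e^{-qtm}$, which is enough for the usual Chernoff calculation.

The theorem follows by putting the three lemmas together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $t = \lceil \log(4/\eps)/q \rceil$. Then $2e^{-qt} \leq \eps/2$. Also $t \leq 2\log(4/\eps)/q$, since $\log(4/\eps)/q \geq \log 4 > 1$. Applying Lemmas~\ref{lem:clone}, \ref{lem:decode} and~\ref{lem:cover} in turn,
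\[
  \val(\cG^{k \times l})^t
  \leq \E_{T_1, \dots, T_t}\left[\exp\left(-\frac{p\,(\eps|E| - \deg(U))}{\dmax}\right)\right]
  \leq \exp\left(-\frac{(\eps - 2e^{-qt})\,p|E|}{\dmax}\right)
  \leq \exp\left(-\frac{\eps p|E|}{2\dmax}\right).
\]
Taking $t$-th roots gives $\val(\cG^{k \times l}) \leq \exp\bigl(-\eps pq|E|/(4\dmax\log(4/\eps))\bigr)$, which is the claimed bound.
\end{proof}

Each of the next three subsections proves one of the lemmas.

\subsection{One Bob vs $t$ Bobs: Cloning}

\begin{proof}[Proof of Lemma~\ref{lem:clone}]
Let $w(S) = \Pr_{T \sim \binom{Y}{l}}[S \text{ wins with } T]$. By independence and the convexity of $u \mapsto u^t$ on $[0,1]$,
\[
  \Pr[S \text{ survives}] = \E_S[w(S)^t] \geq \Bigl(\E_S[w(S)]\Bigr)^t = \val(\cG^{k \times l})^t. \qedhere
\]
\end{proof}

\subsection{$t$ Bobs vs $\cG$: Reading Off an Assignment}

\begin{proof}[Proof of Lemma~\ref{lem:decode}]
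Let $B$ be the set of questions in $X$ that belong to no surviving set. Define assignments $\phi$ and $\psi$ for $\cG$ as follows.
\begin{itemize}
\item For $x \in X \setminus B$, choose a surviving set $S_x$ containing $x$, and put $\phi(x) = \phi_{S_x}(x)$.
\item For $y \in Y \setminus U$, choose an index $j(y)$ with $y \in T_{j(y)}$, and put $\psi(y) = \psi_{T_{j(y)}}(y)$.
\end{itemize}
Label $B$ and $U$ arbitrarily. Every edge $(x,y)$ with $x \notin B$ and $y \notin U$ is satisfied, because $S_x$ wins with $T_{j(y)}$. At least $\eps|E|$ edges are violated, and each of them touches $B$ or $U$. Hence
\[
  \eps|E| \leq \dmax|B| + \deg(U).
\]
The set $B$ is determined by $T_1, \dots, T_t$, and every surviving set is disjoint from it. By Fact~\ref{fact:miss},
\[
  \Pr_S[S \text{ survives}] \leq \Pr_S[S \cap B = \emptyset] \leq e^{-p|B|} \leq \exp\left(-\frac{p\,(\eps|E| - \deg(U))}{\dmax}\right). \qedhere
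\]
\end{proof}

\subsection{Covered vs Uncovered Questions: An Exponential Moment}

The calculation below is the standard one for negatively correlated indicators; see, e.g.,~\cite{PS97}.

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Put $\rho = e^{-qt}$ and $z_y = p\deg(y)/\dmax \in [0,1]$. For each $Z \subseteq Y$, Fact~\ref{fact:miss} and the independence of the $T_j$'s give $\Pr[Z \subseteq U] \leq \rho^{|Z|}$. Using $e^{z_y} \leq 1 + 2z_y$ and expanding the product,
\[
  \E\Bigl[\prod_{y \in U} e^{z_y}\Bigr]
  \leq \E\Bigl[\prod_{y \in U} (1 + 2z_y)\Bigr]
  = \sum_{Z \subseteq Y} \Pr[Z \subseteq U] \prod_{y \in Z} 2z_y
  \leq \prod_{y \in Y} (1 + 2\rho z_y)
  \leq \exp\Bigl(2\rho \sum_{y \in Y} z_y\Bigr).
\]
This is the lemma, since $\sum_{y \in U} z_y = p\deg(U)/\dmax$ and $\sum_{y \in Y} z_y = p|E|/\dmax$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\subsection{Recovering the Bounds of Manurangsi and Raghavendra} \label{subsec:mr}

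\begin{proof}[Proof of Corollary~\ref{cor:mr}]
Both bounds are trivial when $\eps = 0$, so let $\eps > 0$. Since $\log u \leq u/2$ for all $u > 0$, we have $\log(4/\eps) \leq 2/\eps$. Theorem~\ref{thm:main} and Fact~\ref{fact:exp} therefore give, for every game,
\[
  \val(\cG^{k \times l}) \leq \exp\left(-\frac{\eps^2 s}{8\dmax}\right) \leq (1 - \eps/2)^{\frac{\eps s}{8\dmax}}.
\]
The bound for projection games follows because $\alpha\eps^3 \leq \eps/8$. If $c \neq 0$, then $c^2 \geq (\log 2)^2 > 2/5$. Hence $\alpha\eps^5/c^2 \leq \eps/8$, and the bound for general games follows too.
\end{proof}

\section{Near-Tightness of the Birthday Repetition Theorem} \label{sec:lower}

We now bound the value from below, by letting both provers follow one fixed assignment.

\begin{proposition} \label{prop:lower}
Let $\cG$ be as in Theorem~\ref{thm:main}. If $\dmax k \leq |Y|/3$ and $l \leq |Y|/3$, then $\val(\cG^{k \times l}) \geq e^{-3\eps s}$.
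\end{proposition}

\begin{proof}
Let the provers answer according to an optimal assignment of $\cG$, which violates exactly $\eps|E|$ edges. Let $N(S)$ be the set of questions in $Y$ joined to $S$ by a violated edge. Then $|N(S)| \leq \dmax k \leq |Y|/3$ and $\E_S|N(S)| \leq p\eps|E|$. For fixed $S$, the provers win exactly when $T$ misses $N(S)$, which has probability
\[
  \prod_{i=0}^{l-1}\left(1 - \frac{|N(S)|}{|Y| - i}\right) \geq \left(1 - \frac{3|N(S)|}{2|Y|}\right)^{l} \geq e^{-3q|N(S)|}.
\]
The last step is Fact~\ref{fact:exp} with $z = 3|N(S)|/|Y|$. Averaging over $S$ and applying Jensen's inequality gives $\val(\cG^{k \times l}) \geq e^{-3pq\eps|E|}$.
\end{proof}

In this range of $k$ and $l$, every game of value $1 - \eps < 1$ thus satisfies
\[
  \frac{\eps s}{4\dmax\log(4/\eps)} \;\leq\; \log\frac{1}{\val(\cG^{k \times l})} \;\leq\; 3\eps s.
\]
When the degree is bounded, the two sides differ by a factor of $O(\log(4/\eps))$.

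\section{Conclusion and Open Problems} \label{sec:open}

The birthday repetition theorem follows from cloning one prover until the clones have seen nearly every question. The resulting bound is independent of the alphabet and has a nearly linear dependence on $\eps$. We leave three questions open.

\begin{itemize}
\item \emph{Is the factor $\log(4/\eps)$ necessary?} It enters only through the number of independent clones needed to cover all but an $O(\eps)$ fraction of the edges. Fewer sets would suffice if they were chosen to be disjoint, but Lemma~\ref{lem:clone} needs independence.

\item \emph{For which games can the factor $\dmax$ be reduced?} It cannot be dropped in general, because the violated edges may all touch only $\lceil \eps|E|/\dmax \rceil$ questions of $X$, and Alice's set can miss all of those. It would be interesting to find natural conditions on $\cG$ under which the decay is governed by $s$ rather than $s/\dmax$.

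\item \emph{Is there a comparably short argument for entangled provers?} Our proof evaluates Bob's strategy on many questions against one answer of Alice. This has no immediate analogue when Bob's measurements do not commute.
\end{itemize}

\end{document}
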